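\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Seg}{\mathbf{S}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ci}{\mathfrak{i}}
\newcommand{\cj}{\mathfrak{j}}
\newcommand{\Ht}{\operatorname{Ht}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\MC}{\operatorname{MC}}
\newcommand{\Fl}{\operatorname{Fl}}
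\newcommand{\Span}{\operatorname{Span}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Symmetries of colored vertex models via ranks of submatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82C22. Secondary: 60K35, 14M15, 14C17.}
\keywords{Six-vertex model, shift-invariance, flip-invariance, motivic Chern class}

\begin{abstract}
We give a short proof of Galashin's theorem that the joint distribution of height functions of the stochastic colored six-vertex model is determined by the sets of rapidities which the individual height functions cover. We identify each joint probability with the motivic Segre class of a set of matrices defined by the ranks of several submatrices. Neither the domain nor the order of the rapidities appears in this description, so the theorem follows at once. The flip theorem and the decomposition of symmetries into flips, on which the original proof is built, are not needed.
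\end{abstract}

\maketitle

\section{Introduction}

This note concerns the hidden symmetries of the \emph{stochastic colored six-vertex model}~\cite{KMMO}, a random family of colored up-right paths in a region of the square grid. Borodin--Gorin--Wheeler~\cite{BGW} found that certain shifts of the observation points preserve the joint distribution of its height functions. Galashin~\cite{Gal} proved their conjecture that the same is true of every rearrangement which preserves the rapidities covered by each height function (Theorem~\ref{thm:main}).

Galashin's proof has three stages. He establishes an identity in the Hecke algebra, the \emph{flip theorem}. He derives from it several families of distribution-preserving moves. Finally, he decomposes an arbitrary rearrangement into such moves. We replace all three stages by a formula for the joint distribution (Theorem~\ref{thm:rank}). It says that the height functions behave like the nullities of submatrices of a single matrix, whose entries are indexed by pairs of rapidities. The symmetries of the model then amount to listing the indices of this matrix in a different order.

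The role of the probability measure on matrices is played by the \emph{motivic Segre class}. Apart from textbook facts, we import only three formal properties of motivic Chern classes (Theorem~\ref{thm:MC}). That theorem is not elementary, since it rests on resolution of singularities and weak factorization. It is, however, a general statement about varieties with a torus action. Everything that concerns the model, including the required computation with Schubert cells, is proved below.

\subsection{The model}\label{sec:model}
We use the conventions of~\cite{Gal}. Divide the positive quadrant into unit \emph{cells} $(i,j)$, where $i\geq1$ is the column and $j\geq 1$ is the row. Let $P$ and $Q$ be paths along the sides of the cells, with steps going up or left, such that $P$ and $Q$ have the same endpoints and $P$ never rises above $Q$. The pair $(P,Q)$ is called a \emph{skew domain}, and its cells are those lying between the two paths. We number the steps of each path by $1,\dots,n$, starting from the southeast end.

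Let $q$, $\bx=(x_1,x_2,\dots)$, and $\by=(y_1,y_2,\dots)$ be independent variables. We call $x_i$ the \emph{rapidity} of column $i$ and $y_j$ the rapidity of row $j$, and we put
\[
\pp_{i,j}:=\frac{y_j-x_i}{y_j-qx_i}.
\]
For each $c\in\{1,\dots,n\}$, a path of color $c$ enters the domain through step $c$ of $P$. The cells are processed from southwest to northeast. Suppose that the cell $(i,j)$ receives color $c$ from below and color $c'$ from the left. Then the two paths cross with probability $\pp_{i,j}$ if $c<c'$, and with probability $q\pp_{i,j}$ if $c>c'$. Otherwise, both paths turn. The path of color $c$ leaves through some step $\pi(c)$ of $Q$, which defines a random permutation in $S_n$. We write $\Prob^{P,Q}_\pi$ for the probability that it equals $\pi$. All probabilities are regarded as rational functions of $q,\bx,\by$.

\subsection{Main result: height functions}
A \emph{cut} of $(P,Q)$ is a tuple $C=(l,d,u,r)$ with $l\leq r$ and $d\leq u$ such that the domain contains the cells $(l,d)$ and $(r,u)$ but neither $(l-1,d-1)$ nor $(r+1,u+1)$. The path $P$ then reaches the southwest corner of $(l,d)$ after some number $\ci$ of steps, and $Q$ reaches the northeast corner of $(r,u)$ after some number $\cj$ of steps. The \emph{height function} of $C$ is the random variable
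\begin{equation}\label{eq:Ht}
\Ht^{P,Q}(C;\bx,\by):=\#\{c>\ci\mid \pi(c)\leq\cj\}.
\end{equation}
The cut covers the sets of variables $\supp_H(C;\bx):=\{x_l,\dots,x_r\}$ and $\supp_V(C;\by):=\{y_d,\dots,y_u\}$.

\begin{theorem}[{\cite[Theorem~1.6]{Gal}}]\label{thm:main}
Let $C_1,\dots,C_m$ be cuts of a skew domain $(P,Q)$, and let $C'_1,\dots,C'_m$ be cuts of a skew domain $(P',Q')$. Let $\bx'$ and $\by'$ be rearrangements of the sequences $\bx$ and $\by$, respectively. If
\begin{equation}\label{eq:supp}
\supp_H(C_t;\bx)=\supp_H(C'_t;\bx')\quad\text{and}\quad \supp_V(C_t;\by)=\supp_V(C'_t;\by')
\end{equation}
for $t=1,\dots,m$, then
\[
\Big(\Ht^{P,Q}(C_t;\bx,\by)\Big)_{t=1}^m\ \stackrel{d}{=}\ \Big(\Ht^{P',Q'}(C'_t;\bx',\by')\Big)_{t=1}^m.
\]
\end{theorem}

\begin{example}
Take a rectangle with $M$ columns and $N$ rows, together with all cuts of the forms $(1,d,u,M)$ and $(l,1,N,r)$. Reverse $y_1,\dots,y_N$, replace each cut $(1,d,u,M)$ by $(1,N+1-u,N+1-d,M)$, and keep the cuts of the second kind. Then~\eqref{eq:supp} holds. These height functions encode the endpoints of all paths joining opposite sides of the rectangle, so we recover the flip theorem \cite[Theorem~1.1]{Gal}.
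\end{example}

\subsection{Ranks of submatrices}\label{sec:ranks}
Choose finite sets $\mathcal X\subseteq\{x_1,x_2,\dots\}$ and $\mathcal Y\subseteq\{y_1,y_2,\dots\}$ containing the rapidities of all columns and rows in which $P$ has a step. Let $\TT$ be the complex torus with coordinates $\mathcal X\sqcup\mathcal Y$, so that each of these variables is a character of $\TT$. Let $\Mat$ be the space of complex matrices $A=(A_{x,y})_{x\in\mathcal X,\,y\in\mathcal Y}$. The torus acts on $\Mat$, multiplying the entry $A_{x,y}$ by $y/x$. For a cut $C$, let
\[
A[C]:\C^{\supp_V(C;\by)}\to\C^{\supp_H(C;\bx)}
\]
be the submatrix of $A$ with entries $A_{x,y}$ for $x\in\supp_H(C;\bx)$ and $y\in\supp_V(C;\by)$.

To each $\TT$-stable locally closed subset $Z\subseteq\Mat$, Definition~\ref{dfn:Segre} attaches a rational function $\Seg_0(Z)$, its motivic Segre class at the origin. This function is additive in $Z$ and equals $1$ for $Z=\Mat$.

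\begin{theorem}\label{thm:rank}
Let $C_1,\dots,C_m$ be cuts of $(P,Q)$, and let $h_1,\dots,h_m$ be integers. Then
\[
\Prob\Big(\Ht^{P,Q}(C_t;\bx,\by)=h_t\text{ for all $t$}\Big)=\Seg_0\Big(\{A\in\Mat\mid\dim\ker A[C_t]=h_t\text{ for all $t$}\}\Big).
\]
\end{theorem}

\subsection{Related work}
Bufetov--Korotkikh~\cite{BK} reproved some of the results of~\cite{BGW,Gal} by comparing contour integral formulas for $q$-moments. Dauvergne~\cite{Dau} obtained analogous symmetries of last passage percolation and polymers from the geometric RSK correspondence.

The closest precursor of Theorem~\ref{thm:rank} is \cite[Section~7.2]{Gal}. There Galashin observes that in the limit $\by\to0$ the probabilities count points of positroid varieties over a finite field, and that the flip reverses a block of columns of a matrix. Passing from point counts to motivic Segre classes lets us keep the rapidities arbitrary.

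The link between these classes and the trigonometric $R$-matrix is known. Up to conventions, Proposition~\ref{prop:cells} is the fixed point formula that comes out of~\cite{SZZ,AMSS} and appears in \cite[Section~2]{KZJ}. We include its short proof. Lemma~\ref{lem:chart} is a variant of the standard local description of Schubert varieties by rank conditions; see \cite[Lemma~A.4]{KL} and~\cite{Zel}. More recently, Su--Xiong--Zhong~\cite{SXZ} studied motivic Segre classes of positroid varieties, and Rim\'anyi~\cite{Rim} interpreted cohomological Segre classes of degeneracy loci in terms of a stochastic rational six-vertex model. The contribution of this note is to combine these ingredients into Theorem~\ref{thm:rank} and to deduce Theorem~\ref{thm:main} from it. We have not found this argument in the literature.

\subsection{Outline}
Section~\ref{sec:Segre} recalls motivic Chern classes and extracts three rules for computing with them. In Section~\ref{sec:cells}, we use these rules to express $\Prob^{P,Q}_\pi$ through Schubert cells. In Section~\ref{sec:proof}, we pass from flags to matrices and prove both theorems.

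\section{Motivic Segre classes}\label{sec:Segre}

By a \emph{$\TT$-manifold} we mean a smooth quasi-projective complex variety $X$ with an algebraic action of $\TT$. A \emph{locus} in $X$ is a $\TT$-stable locally closed subset. Let $K_\TT(X)$ be the Grothendieck ring of equivariant vector bundles on $X$. Restriction to a fixed point $o\in X$ sends a class $\alpha$ to a virtual representation $\alpha|_o$ of $\TT$, which we identify with its character. For a bundle or a representation $E$, put
\[
\lambda(E):=\sum_{k\geq0}(-q)^k\,[\wedge^kE].
\]
The operation $\lambda$ is multiplicative in short exact sequences. It sends a one-dimensional representation with character $\chi$ to $1-q\chi$.

Motivic Chern classes were constructed by Brasselet--Sch\"urmann--Yokura~\cite{BSY}. We need their equivariant version, with the parameter $y$ of the references set to $-q$.

\begin{theorem}[{\cite[Section~2]{FRW}, \cite[Theorem~4.2]{AMSS}}]\label{thm:MC}
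One can attach a class $\MC_X(Z)\in K_\TT(X)[q]$ to each locus $Z$ in each $\TT$-manifold $X$ so that the following hold. Here $f:X\to Y$ is any equivariant morphism of $\TT$-manifolds.
\begin{enumerate}
\item[(i)] We have $\MC_X(X)=\lambda(T^*X)$, and $\MC_X$ is additive over finite partitions of a locus into loci.
\item[(ii)] If $f$ is proper and maps a locus $Z\subseteq X$ isomorphically onto a locus $f(Z)\subseteq Y$, then $f_*\MC_X(Z)=\MC_Y(f(Z))$.
\item[(iii)] If $f$ is smooth with relative cotangent bundle $T^*_f$, and $Z\subseteq Y$ is a locus, then $\MC_X(f^{-1}(Z))=\lambda(T_f^*)\cdot f^*\MC_Y(Z)$.
\end{enumerate}
\end{theorem}

\begin{definition}\label{dfn:Segre}
The \emph{motivic Segre class} of a locus $Z\subseteq X$ at a fixed point $o\in X$ is the rational function
\[
\Seg_o(Z):=\frac{\MC_X(Z)|_o}{\lambda(T_o^*X)}.
\]
The ambient variety is always the one in which $o$ is taken. The point $o$ need not lie in $Z$.
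\end{definition}

\begin{example}
Let $X=\Mat$ and $Z=\{0\}$. By~(ii) and the Koszul resolution,
\[
\Seg_0(\{0\})=\prod_{x\in\mathcal X,\,y\in\mathcal Y}\frac{1-x/y}{1-qx/y}.
\]
If $\mathcal X$ and $\mathcal Y$ are the rapidities of a rectangular domain, this equals $\prod_{i,j}\pp_{i,j}$. That is the probability that all paths entering on the left exit on the right, as Theorem~\ref{thm:rank} predicts.
\end{example}

\begin{lemma}\label{lem:rules}
Let $f:X\to Y$ be an equivariant morphism of $\TT$-manifolds, and let $o\in X$ be a fixed point.
\begin{enumerate}
\item[(S1)] The function $\Seg_o$ is additive over finite partitions into loci, and $\Seg_o(X)=1$.
\item[(S2)] If the differential of $f$ at $o$ is surjective, then $\Seg_o(f^{-1}(Z))=\Seg_{f(o)}(Z)$ for every locus $Z\subseteq Y$.
\item[(S3)] Suppose that $f$ is a $\PP^1$-bundle. Let $o'\neq o$ be a fixed point in the fiber through $o$, and let $\chi\neq1$ be the character of the cotangent line to this fiber at $o'$. If $f$ maps a locus $Z\subseteq X$ isomorphically onto a locus $f(Z)$, then
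\[
\Seg_{f(o)}(f(Z))=\frac{1-q\chi}{1-\chi}\,\Seg_{o'}(Z)+\frac{1-q\chi^{-1}}{1-\chi^{-1}}\,\Seg_o(Z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Rule (S1) restates~(i). For smooth $f$, rule (S2) follows from~(iii), because $\lambda(T_o^*X)=\lambda(T^*_f)|_o\cdot\lambda(T^*_{f(o)}Y)$. In general, the points where the differential of $f$ is surjective form a $\TT$-stable open neighborhood $X^\circ$ of $o$, and we apply the smooth case to $X^\circ\hookrightarrow X$ and to $X^\circ\to Y$.

For (S3), let $\alpha:=\MC_X(Z)$. By base change, $(f_*\alpha)|_{f(o)}$ is the equivariant Euler characteristic of $\alpha$ on the fiber. The fixed point formula on $\PP^1$ (see \cite[Section~5.11]{CG}) gives
\[
(f_*\alpha)|_{f(o)}=\frac{\alpha|_{o'}}{1-\chi}+\frac{\alpha|_{o}}{1-\chi^{-1}}.
\]
Now apply~(ii) and divide by
\[
\lambda(T^*_{f(o)}Y)=\frac{\lambda(T^*_{o'}X)}{1-q\chi}=\frac{\lambda(T^*_{o}X)}{1-q\chi^{-1}}.\qedhere
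\]
\end{proof}

\section{From skew domains to Schubert cells}\label{sec:cells}

Fix a skew domain $(P,Q)$. Each horizontal step of $P$ lies in a column and each vertical step lies in a row. We identify $a\in\{1,\dots,n\}$ with the column or row of step $a$ of $P$, and we let $z_a$ be its rapidity. The path $Q$ has exactly one step in the same column or row. We denote the number of that step by $w(a)$, which defines a permutation $w=w^{P,Q}\in S_n$. Let $\TT$ act on $\C^n$ so that the basis vector $e_a$ has character $z_a^{-1}$.

\subsection{The flag variety}
Let $\Fl$ be the variety of complete flags $F=(F_0\subset F_1\subset\dots\subset F_n)$ in $\C^n$. For $\pi\in S_n$, define a fixed point $F^\pi\in\Fl$ by
\[
F^\pi_k:=\Span(e_c\mid\pi(c)\leq k).
\]
The group $B$ of invertible lower triangular matrices preserves each of the subspaces $E_k:=\Span(e_c\mid c>k)$. By the Bruhat decomposition, $\Fl$ is the disjoint union of the \emph{Schubert cells} $\Omega_\pi:=B\cdot F^\pi$, and $\Omega_{\id}$ is open. Since $B$ preserves $E_\ci$, we have
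\begin{equation}\label{eq:dim}
\dim(F_\cj\cap E_\ci)=\#\{c>\ci\mid\pi(c)\leq\cj\}\qquad\text{for all $F\in\Omega_\pi$}.
\end{equation}

For $1\leq k<n$, let $\rho$ be the $\PP^1$-bundle from $\Fl$ to a partial flag variety which forgets $F_k$. Write $s_k\pi$ for the permutation obtained from $\pi$ by exchanging the values $k$ and $k+1$. Suppose that $c:=\pi^{-1}(k)$ is smaller than $c':=\pi^{-1}(k+1)$, and put $\tau:=s_k\pi$ and $\Omega:=\rho(\Omega_\pi)$. Then
\begin{equation}\label{eq:fiber}
\rho^{-1}(\Omega)=\Omega_\pi\sqcup\Omega_\tau,\qquad\text{and}\qquad\rho:\Omega_\tau\to\Omega\ \text{ is an isomorphism}.
\end{equation}
Indeed, the fiber of $\rho$ through $F^\pi$ is the projectivization of $F^\pi_{k+1}/F^\pi_{k-1}\cong\Span(e_c,e_{c'})$. The stabilizer of $\rho(F^\pi)$ in $B$ acts on this plane as the full group of invertible lower triangular $2\times2$ matrices. It therefore has two orbits in the fiber: the point $[e_{c'}]=F^\tau$, and its complement, which contains $[e_c]=F^\pi$.

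\subsection{Adding one cell}

\begin{proposition}\label{prop:cells}
For all $\pi\in S_n$, we have $\Prob^{P,Q}_\pi=\Seg_{F^w}(\Omega_\pi)$, where $w=w^{P,Q}$.
\end{proposition}

\begin{proof}
We fix $P$ and use induction on the number of cells. If $Q=P$, then $w=\id$, and the left hand side is $1$ for $\pi=\id$ and $0$ otherwise. So is the right hand side, by (S2) for the open inclusion $\Omega_{\id}\hookrightarrow\Fl$ together with (S1).

Every other domain $(P,Q')$ arises from a smaller domain $(P,Q)$ by adding one cell $(i,j)$. For some $k$, steps $k$ and $k+1$ of $Q$ are the bottom and left sides of this cell, while steps $k$ and $k+1$ of $Q'$ are its right and top sides. Thus $w':=w^{P,Q'}$ equals $s_kw$, the index $a:=w^{-1}(k)$ is column $i$, and the index $b:=w^{-1}(k+1)$ is row $j$. Put $\pp:=\pp_{i,j}$.

Split $S_n$ into pairs $\pi$, $\tau=s_k\pi$ with $\pi^{-1}(k)<\pi^{-1}(k+1)$. A crossing in the new cell exchanges the colors in positions $k$ and $k+1$. Hence $v_\sigma:=\Prob^{P,Q}_\sigma$ and $v'_\sigma:=\Prob^{P,Q'}_\sigma$ satisfy
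\begin{equation}\label{eq:rec}
v'_\pi+v'_\tau=v_\pi+v_\tau,\qquad v'_\tau=\pp\,v_\pi+(1-q\pp)\,v_\tau.
\end{equation}
These equations determine $v'$ from $v$. It remains to prove that they also hold for $v_\sigma:=\Seg_{F^w}(\Omega_\sigma)$ and $v'_\sigma:=\Seg_{F^{w'}}(\Omega_\sigma)$.

The flags $F^w$ and $F^{w'}$ are the points $[e_a]$ and $[e_b]$ of one fiber of $\rho$. Let $o$ be their common image. By \eqref{eq:fiber}, (S1), and (S2), both $v_\pi+v_\tau$ and $v'_\pi+v'_\tau$ equal $\Seg_o(\Omega)$. This gives the first equation.

The tangent line to the fiber at $[e_b]$ is $\operatorname{Hom}(\C e_b,\C e_a)$, so the cotangent line has character $\chi=z_a/z_b=x_i/y_j$. We have
\[
\frac{1-q\chi}{1-\chi}=\frac1\pp\qquad\text{and}\qquad\frac{1-q\chi^{-1}}{1-\chi^{-1}}=1+q-\frac1\pp.
\]
By~\eqref{eq:fiber}, rule (S3) applies to $Z=\Omega_\tau$ and yields
\[
v_\pi+v_\tau=\Seg_o(\Omega)=\frac1\pp\,v'_\tau+\Big(1+q-\frac1\pp\Big)v_\tau.
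\]
Solving for $v'_\tau$ gives the second equation in~\eqref{eq:rec}.
\end{proof}

\begin{remark}\label{rmk:inversions}
Adding a cell changes the relative order along $Q$ of just one pair of indices, and it changes it from ``column before row'' to ``row before column''. Consequently, if $a<b$ and $w(a)>w(b)$, then $a$ is a column and $b$ is a row.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{From flags to matrices}
For $A\in\Mat$, let $\widehat A$ be the $n\times n$ matrix whose $(a,b)$ entry is $A_{z_a,z_b}$ if $a$ is a column and $b$ is a row, and is zero otherwise. Since $\widehat A^{\,2}=0$, the matrix $1+\widehat A$ is invertible. Let $U\subseteq B$ be the group of lower triangular matrices with ones on the diagonal, with $\TT$ acting by conjugation. Define
\[
\phi:U\times\Mat\to\Fl,\qquad \phi(g,A):=g\,(1+\widehat A)\,F^w.
\]
Conjugation by $\TT$ multiplies the $(a,b)$ entry of a matrix by $z_b/z_a$, so $\phi$ is equivariant. It sends the fixed point $(1,0)$ to $F^w$.

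\begin{lemma}\label{lem:chart}
\leavevmode
\begin{enumerate}
\item[(a)] The differential of $\phi$ at $(1,0)$ is surjective.
\item[(b)] Let $C$ be a cut, and let $\ci,\cj$ be as in~\eqref{eq:Ht}. Then the flag $F=\phi(g,A)$ satisfies $\dim(F_\cj\cap E_\ci)=\dim\ker A[C]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix unit sending $e_b$ to $e_a$ preserves $F^w$ whenever $w(a)\leq w(b)$. So the tangent space to $\Fl$ at $F^w$ is spanned by the images of the matrix units with $w(a)>w(b)$. If $a>b$, such a matrix unit is tangent to $U$. If $a<b$, it has the form $\widehat A$ by Remark~\ref{rmk:inversions}.

(b) Since $g$ preserves $E_\ci$, we may take $g=1$. Let $C=(l,d,u,r)$. The first $\ci$ steps of $P$ are those in columns $\geq l$ and rows $<d$. The first $\cj$ steps of $Q$ are those in columns $>r$ and rows $\leq u$. Write $\alpha_i$ and $\beta_j$ for the coordinates of a vector $\xi\in\C^n$ at column $i$ and row $j$. Then $\xi\in F^w_\cj$ means that $\alpha_i=0$ for $i\leq r$ and $\beta_j=0$ for $j>u$. For such $\xi$, the condition $(1+\widehat A)\xi\in E_\ci$ reads
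\[
\beta_j=0\quad(j<d),\qquad
\sum_jA_{x_i,y_j}\beta_j=0\quad(l\leq i\leq r),\qquad
\alpha_i=-\sum_jA_{x_i,y_j}\beta_j\quad(i>r).
\]
Thus $\xi\mapsto(\beta_d,\dots,\beta_u)$ is an isomorphism from the space of solutions onto $\ker A[C]$.
\end{proof}

\subsection{Finishing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $\ci_t,\cj_t$ be the numbers attached to the cut $C_t$, and consider the loci
\begin{align*}
W&:=\{F\in\Fl\mid\dim(F_{\cj_t}\cap E_{\ci_t})=h_t\text{ for all $t$}\},\\
Z&:=\{A\in\Mat\mid\dim\ker A[C_t]=h_t\text{ for all $t$}\}.
\end{align*}
By~\eqref{eq:Ht} and~\eqref{eq:dim}, $W$ is the union of the cells $\Omega_\pi$ over those $\pi$ for which the height functions take the values $h_1,\dots,h_m$. By Proposition~\ref{prop:cells} and (S1), the probability of this event is $\Seg_{F^w}(W)$. Lemma~\ref{lem:chart}(b) says that $\phi^{-1}(W)=U\times Z$. Apply (S2) first to $\phi$, as Lemma~\ref{lem:chart}(a) allows, and then to the projection $U\times\Mat\to\Mat$. We obtain
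\[
\Seg_{F^w}(W)=\Seg_{(1,0)}(U\times Z)=\Seg_0(Z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the sets of variables $\mathcal X$ and $\mathcal Y$ large enough to serve both for $(P,Q)$ with rapidities $\bx,\by$ and for $(P',Q')$ with rapidities $\bx',\by'$. Then Theorem~\ref{thm:rank} applies to both models, with the same torus acting on the same space $\Mat$. By~\eqref{eq:supp}, $A[C_t]$ and $A[C'_t]$ are the same submatrix of $A$. So for any $h_1,\dots,h_m$, the two probabilities equal $\Seg_0(Z)$ for one and the same locus $Z$.
\end{proof}

\end{document}
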